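# Optimal Design for Heat Generation Using Plasmonics: The Attainable Heat Sources of the Maxwell System and Their Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which heat sources can be generated by resonant nanoparticles in a given domain, for the full Maxwell system, and how much metal each source requires. The metal has a small loss $\tau$ and a total volume of order $\tau$, so that multiple scattering is a leading-order effect. The competing structures may have any shape and arrangement.

1. The limits of the metal density, the polarization and the heat source are exactly the triples that satisfy energy balance, reciprocity and a local Cauchy–Schwarz inequality. This holds for one incident wave and any limiting permittivity below $-1$, and for any finite family of waves at the value $-2$. In the remaining cases below $-1$, it holds up to a factor $3/2$ in the amount of metal.
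2. For one wave the design problem is convex, and the least amount of metal that generates a given source has an explicit formula. The most heat that a unit plane wave can deposit in a metal volume $\Lambda\tau$ behaves like $\frac{\pi}{4k^3}(\log\Lambda/\log\log\Lambda)^2$ for large $\Lambda$, whatever the domain.
3. Every temperature field produced by a nonnegative space-time source can be approximated with one fixed cluster and finitely many modulated plane waves.

The proof uses chains of nanoparticles that transmit any prescribed coupling between two points while consuming a vanishing share of the metal and of the power.

## 1 Introduction

### 1.1 Motivation

Metallic nanoparticles illuminated near a plasmonic resonance convert light into heat very efficiently. In applications, from photothermal therapy to temperature control in microdevices, the temperature is the datum and the cluster is the unknown. One needs to know which heat sources can be generated, by which particles, and with how much metal.

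The mathematical theory has mostly addressed the forward problem. Single particles were studied in [1, 2]. Cao, Mukherjee and Sini [3] derived discrete and continuous effective models for clusters, under smallness conditions on the interactions. They reduced the design question to a control problem for the heat equation and an internal phaseless problem for the Maxwell system, and left both open. Mukherjee, Rodrigues and Sini [4] then constructed tracking feedbacks for a given configuration of particles, up to the error of projecting onto the inputs it can realize. The experimental design procedure of Baffou et al. [5] assumes optically uncoupled particles. Ramm's recipes [6] produce a prescribed refraction coefficient, but do not say which heat sources are possible.

A separate line of work uses the optical theorem to bound the response of all structures made of a given material [7, 8, 9, 10, 11]; see the survey [12]. These bounds are necessary conditions. Their attainability has been examined for special shapes and by numerical optimization. We know of no general converse in a domain whose size is comparable to the wavelength.

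This work proves such a converse at the critical scaling of [3], including the spatial distribution of the heat. It answers the two questions of [3] as follows.

1. *The Maxwell problem.* Theorems 1.1 and 1.2 identify the attainable heat sources and their cost.
2. *The control problem.* Theorem 1.3 shows that, if the amount of metal and the number of waves are free, positivity of the source is the only obstruction.

### 1.2 The Mathematical Models and Related Asymptotic Regimes

#### 1.2.1 The Mathematical Models

Let $\Omega\subset\mathbb R^3$ be bounded, open and connected, and let $k>0$. A *cluster* is any measurable set $D\subset\Omega$. The permittivity is $\varepsilon=1+\eta\mathbb 1_D$, where $\eta=\varepsilon_p-1$. We fix $n$ entire solutions of the free Maxwell system and arrange them as the columns of a $3\times n$ matrix $E^{in}$. The matrix $E$ of total fields solves
$$\operatorname{curl}\operatorname{curl}E-k^2\varepsilon E=0\ \text{ in }\mathbb R^3,\qquad E-E^{in}\text{ satisfies the Silver–Müller condition.}\tag{1.1}$$

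The waves are modulated by amplitudes $a\in C([0,T];\mathbb C^n)$. The temperature solves
$$c\,\partial_tu-\nabla\cdot(\gamma\nabla u)=\frac{k}{2\pi}\operatorname{Im}(\varepsilon)\,|E\,a(t)|^2\ \text{ in }\mathbb R^3\times(0,T),\qquad u(\cdot,0)=0.\tag{1.2}$$
Here $(c,\gamma)$ equals $(c_p,\gamma_p)$ in $D$ and $(c_m,\gamma_m)$ outside. The equation holds across $\partial D$, so the temperature and the heat flux are continuous there, as in [4].

#### 1.2.2 The Related Asymptotic Regimes

Let $\delta\to0$ be the particle scale. We assume
$$\frac1\eta=-\lambda+\tau b-i\tau,\qquad \tau=\delta^h,\qquad 0<h<2,\qquad 0<\lambda<\tfrac12,\tag{1.3}$$
where $\lambda$ is fixed and $b=b(\delta)$ is real and bounded. Thus $\tau=\operatorname{Im}\eta/|\eta|^2\sim\operatorname{Im}\varepsilon_p$, and $\varepsilon_p\to1-1/\lambda<-1$. The value $\lambda=1/3$ is the Fröhlich resonance $\varepsilon_p\to-2$. Assumption (1.3) contains the range $9/5<h<2$ of [3].

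The constants $c_p,c_m,\gamma_m>0$ are fixed. The conductivity $\gamma_p$ is bounded below and may tend to infinity.

We are interested in clusters with $|D|=O(\tau)$. This is the scaling of [3], where about $\delta^{h-3}$ particles of size $\delta$ are used.

**Definition.** The *state* of $D$ is the triple of measures $Z_D=(\mu_D,P_D,Q_D)$ on $\overline\Omega$ given by
$$\mu_D=\tau^{-1}\mathbb 1_D\,dx,\qquad P_D=\eta\mathbb 1_DE\,dx,\qquad Q_D=\operatorname{Im}(\varepsilon)\,E^*E\,dx .$$
These are the normalized metal density, the $3\times n$ polarization and the $n\times n$ heat source. The right-hand side of (1.2) is $\frac k{2\pi}a^*Q_Da$. When $n=1$ we write $q$ for $Q$, and $|q|$ for $q(\overline\Omega)$.

A cluster is *regular* if it is a finite union of ellipsoids $D_a\subset B(x_a,r_a)$ such that $r_a\le C_\lambda\delta$, $r_a^3\le C_\lambda|D_a|$, and the balls $B(x_a,2r_a)$ are disjoint subsets of $\Omega$. The constant $C_\lambda$ depends only on $\lambda$ and is fixed by the construction in Section 2.3.

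### 1.3 Function Spaces and Preliminaries

Inner products are antilinear in the first argument, and matrices carry the Frobenius norm. We split the dyadic Green function into its real and imaginary parts:
$$\Upsilon(x)=(k^2I+\nabla\nabla^T)\frac{e^{ik|x|}}{4\pi|x|}=A(x)+iR(x).$$
Both parts are even and take symmetric values. For $x\ne0$ in a bounded set, $x$ is an eigenvector of $A(x)$, and
$$A=A_0+O(|x|^{-1}),\quad A_0(x)=\frac{3\hat x\hat x^T-I}{4\pi|x|^3},\quad |\nabla A|\lesssim|x|^{-4},\quad \operatorname{tr}A=\frac{k^2\cos k|x|}{2\pi|x|}.\tag{1.4}$$

The kernel $R(x)=\frac{k^3}{16\pi^2}\int_{\mathbb S^2}(I-\theta\theta^T)e^{ik\theta\cdot x}d\theta$ is smooth. For a $3\times n$ measure $P$, put
$$\mathcal T(P)=\int (E^{in})^*dP,\qquad \mathcal S(P)=\iint dP(x)^*R(x-y)\,dP(y).$$
The matrix $\mathcal S(P)\ge0$ is the Gram matrix in $L^2(\mathbb S^2)$ of the columns of the far field
$$\mathcal FP(\theta)=\frac{k^{3/2}}{4\pi}(I-\theta\theta^T)\int e^{-ik\theta\cdot y}dP(y).$$

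A triple $Z=(\mu,P,Q)$ of finite measures on $\overline\Omega$ is *admissible* if
$$\begin{pmatrix}\mu I_3&P\\P^*&Q\end{pmatrix}\text{ is Hermitian and nonnegative on every Borel set,}\tag{A1}$$
$$Q(\overline\Omega)+\mathcal S(P)=\frac1{2i}\big(\mathcal T(P)-\mathcal T(P)^*\big),\tag{A2}$$
$$\int(E^{in})^TdP\ \text{ is a symmetric matrix.}\tag{A3}$$
Condition (A2) is the optical theorem and (A3) is reciprocity. For $n=1$, (A3) is void, and (A1) says that $\mu,q\geq0$ and $|P(B)|^2\le\mu(B)q(B)$ for every Borel set $B$.

Convergence of measures means weak-$*$ convergence on $\overline\Omega$. We write $\operatorname{dist}$ for the bounded Lipschitz distance between triples. Under (A1), the total variation satisfies $\|P\|^2\le\mu(\overline\Omega)\operatorname{tr}Q(\overline\Omega)$. Hence $\operatorname{dist}$ metrizes the convergence of sequences of such triples.

A triple is *attainable* if it is the limit, as $\delta\to0$, of the states of regular clusters $D_\delta$. Equivalently,
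$$\inf\{\operatorname{dist}(Z_D,Z):D\text{ regular}\}\to0\quad\text{as }\delta\to0.$$
In particular, **a limit of attainable triples is attainable.**

### 1.4 Statement of the Results

#### 1.4.1 The Attainable States: Theorem 1.1

**Theorem 1.1.** *Assume (1.3).*

1. *The state of every cluster is admissible. If $|D_\delta|=O(\tau)$, then the states $Z_{D_\delta}$ converge along subsequences, and every limit is admissible.*
2. *Suppose that $n=1$, or that $\lambda=1/3$. Then every admissible triple is attainable.*
3. *For all $n$ and $\lambda$, if $(\mu,P,Q)$ is admissible, then $(\frac32\mu,P,Q)$ is attainable.*

#### 1.4.2 The Cost of a Heat Source: Theorem 1.2

Let $n=1$, and let $q\ge0$ be a finite measure on $\overline\Omega$. Denote by $R_q$ the compact nonnegative operator on $L^2(q;\mathbb C^3)$ with kernel $R(x-y)$. Define
$$\mathscr M(q)=\sup_{s\ge0}\Big\{s|q|-\frac{s^2}{4}\big\langle E^{in},(I+sR_q)^{-1}E^{in}\big\rangle_{L^2(q)}\Big\}\in[0,\infty].\tag{1.5}$$

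**Theorem 1.2.** *Assume (1.3) and let $n=1$.*

1. *The set of attainable pairs $(\mu,q)$ is convex, and $\mathscr M$ is convex.*
2. *Every cluster satisfies $|D|\ge\tau\mathscr M(q_D)$. If $q_{D_\delta}\to q$, then $\liminf|D_\delta|/\tau\ge\mathscr M(q)$. If $\mathscr M(q)<\infty$, there are regular clusters with $q_{D_\delta}\to q$ and $|D_\delta|/\tau\to\mathscr M(q)$.*
3. *Let $E^{in}$ be a plane wave of unit amplitude. For every $\Lambda>0$ the limit*
$$\mathscr H(\Lambda)=\lim_{\delta\to0}\ \sup\{|q_D|:\ D\subset\Omega,\ |D|\le\Lambda\tau\}$$
*exists and equals $\sup\{|q|:\mathscr M(q)\le\Lambda\}$. Moreover,*
$$\mathscr H(\Lambda)=(1+o(1))\,\frac{\pi}{4k^3}\Big(\frac{\log\Lambda}{\log\log\Lambda}\Big)^2\qquad\text{as }\Lambda\to\infty.$$

#### 1.4.3 The Attainable Temperatures: Theorem 1.3

For a finite measure $F$ on $\overline\Omega\times[0,T]$, let $u_F$ be its heat potential. This is the solution in $L^\infty(0,T;L^1(\mathbb R^3))$ of $c_m\partial_tu-\gamma_m\Delta u=F$ with zero initial data.

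**Theorem 1.3.** *Assume (1.3).*

1. *Let $|D_\delta|\to0$ and $Q_{D_\delta}\to Q$. Suppose that the clusters are regular, or that $\gamma_p$ is bounded. Then the solutions $u_\delta$ of (1.2) converge to $u_F$, where $F=\frac k{2\pi}a(t)^*Q\,a(t)\,dt$. The convergence holds in $L^1(K\times(0,T))$ for every ball $K$, and locally uniformly in $(\mathbb R^3\setminus\overline\Omega)\times[0,T)$.*
2. *Let the columns of $E^{in}$ be linearly independent plane waves. Let $Q$ be any finite Hermitian matrix measure on $\overline\Omega$ with $Q\ge c_0I_n\mathbb 1_B\,dx$, for some $c_0>0$ and some ball $B\subset\Omega$. Then $Q_{D_\delta}\to Q$ for some regular clusters with $|D_\delta|=O(\tau)$.*
3. *Fix a sequence of linearly independent plane waves, a finite measure $F\ge0$ on $\overline\Omega\times[0,T]$, a ball $K$ and $\epsilon>0$. There are $n$, amplitudes $a$ for the first $n$ waves, and regular clusters with $|D_\delta|=O(\tau)$, such that $\|u_\delta-u_F\|_{L^1(K\times(0,T))}<\epsilon$ for all small $\delta$.*

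### 1.5 Discussion about the Results

1. *Sharpness of the power bounds.* The necessity part of Theorem 1.1 is the argument of [7, 8, 9, 10], written for measures. The converse is the new part. Take $n=1$ and $\mu=\Lambda\mathbb 1_\Omega\,dx$, which corresponds to a metal fraction $\Lambda\tau$. Every polarization satisfying
$$\Lambda^{-1}\|P\|_{L^2}^2+\mathcal S(P)=\operatorname{Im}\mathcal T(P)$$
is then attained. This is the constraint of Kuang, Zhang and Miller [8], with the loss parameter divided by the metal fraction. Hence, in this regime, further constraints such as reactive or local power conservation [9, 10, 13] cannot improve the resulting bounds on absorption, scattering or extinction.

   The slow growth of the bounds with the quality of the material was observed in [11], and the multipole count in Section 3.2 goes back to Harrington [14]. Theorem 1.2 gives the exact growth and shows that clusters achieve it.

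2. *The limit need not be an effective permittivity.* For $n=1$ and $P=f\mu$, the admissible sources are $q=|f|^2\mu+q'$. Here $q'\ge0$ is any measure whose mass restores (A2). Heat can therefore appear where the limiting metal density vanishes.

   The cost still depends on where the heat is placed. For a unit plane wave, a point source of mass $\alpha\le3\pi/(2k^3)$ costs
$$\mathscr M=4\alpha\big(1+\sqrt{1-2k^3\alpha/(3\pi)}\big)^{-2},$$
and a stronger point source has infinite cost. By contrast, every source with a positive lower bound on some ball has finite cost.

3. *The method.* We first realize finite dipole networks with their free-space couplings, then networks with arbitrary couplings, and finally all admissible triples. Passivity replaces the smallness conditions of [3, 4], so only approximate solutions have to be constructed.

   Building general responses from elementary interactions carried by thin fibers is the strategy of Camar-Eddine and Seppecher [15] for diffusion and elasticity. Milton and Seppecher [16] use it for idealized electromagnetic circuits. Guiding by nanoparticle chains is also well known [17]. What we need in addition is Lemma 2.3: a chain of lossy dipoles realizes a prescribed coupling with negligible metal and negligible dissipation.

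4. *Limitations.* The results are asymptotic as the loss tends to zero, at a single frequency, and we obtain no rate. The particles are made of one metal, but their shapes are tuned individually. For $n\ge2$ and $\lambda\ne1/3$, we do not determine the optimal constant in place of $3/2$.

## 2 Proof of Theorem 1.1

### 2.1 The Integral Equation and the Necessity of the Conditions

Identify $P_D$ with its density. Problem (1.1) is equivalent to the Lippmann–Schwinger equation
$$\eta^{-1}P-\Upsilon*P=E^{in}\quad\text{in }L^2(D).\tag{2.1}$$
Convolution with $A$ is a bounded, real, self-adjoint operator on $L^2(D)$, and convolution with $R$ is nonnegative. The imaginary part of the operator in (2.1) is therefore at most $-\tau$. By the Lax–Milgram lemma, (2.1) has a unique solution.

Put $f=\tau P$. Since $\operatorname{Im}\eta=\tau|\eta|^2$, we have
$$P_D=f\mu_D,\qquad Q_D=f^*f\,\mu_D,$$
which gives (A1).

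Multiply (2.1) on the left by $P^*$, integrate, and take the anti-Hermitian part. This gives (A2). Multiplying by $P^T$ instead gives (A3), because $\Upsilon(x-y)^T=\Upsilon(y-x)$.

If $|D|\le\Lambda\tau$, then (A2) yields
$$\operatorname{tr}Q_D(\overline\Omega)\le C\|P_D\|\le C\big(\Lambda\operatorname{tr}Q_D(\overline\Omega)\big)^{1/2}.$$
The states are thus bounded, and they converge along subsequences. Conditions (A1)–(A3) pass to the limit since $E^{in}$ and $R$ are continuous. This proves part 1.

### 2.2 Dipole Networks and A-Priori Estimates

Put $r=3$ if $\lambda=1/3$, and $r=2$ otherwise. A *network* consists of:

- finitely many distinct nodes $z_j\in\Omega$, with masses $m_j>0$;
- subspaces $V_j\subset\mathbb R^3$ of dimension $1$ or $r$, with orthogonal projections $\Pi_j$;
- a real symmetric operator $H=(H_{jl})$ on $\bigoplus_jV_j$.

Its dipoles are the complex $3\times n$ matrices $p_j=\Pi_jp_j$ that solve
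$$\sum_lH_{jl}p_l-\frac{i}{m_j}p_j-i\sum_l\Pi_jR(z_j-z_l)p_l=\Pi_jE^{in}(z_j).\tag{2.2}$$
Its state is the atomic triple with weights $(m_j,\ p_j,\ p_j^*p_j/m_j)$ at $z_j$. The network is *free* if
$$H_{jl}=-\Pi_jA(z_j-z_l)\Pi_l\quad\text{for all }j\ne l.$$
The diagonal blocks of a free network are arbitrary.

For a network we put $f(z_j)=p_j/m_j$. Its state is then $(\mu,f\mu,f^*f\mu)$, as for a cluster. The *residual* of a trial function $\tilde f$ is the difference between the two sides of (2.1), respectively (2.2).

**Lemma 2.1.** *Consider a cluster or a network. Suppose that $\tilde f$ has a residual of norm at most $\epsilon\le1$ in $L^2(\mu)$. Then the true state differs from the trial state $(\mu,\tilde f\mu,\tilde f^*\tilde f\mu)$ by at most $C\epsilon$ in total variation. The constant depends only on upper bounds for $\mu(\overline\Omega)$ and $\|\tilde f\|_{L^2(\mu)}$.*

*Proof.* In both cases, the operator acting on $f\in L^2(\mu)$ has the form $\mathcal H-iI-i\mathcal R$, with $\mathcal H$ self-adjoint and $\mathcal R\ge0$. It is invertible, and its inverse has norm at most one. Hence $\|f-\tilde f\|_{L^2(\mu)}\le\epsilon$, and the Cauchy–Schwarz inequality concludes. ∎

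We also use the classical uniform field property of ellipsoids [18]. Inside an ellipsoid $B$,
$$\nabla\nabla^T(4\pi|\cdot|)^{-1}*\mathbb 1_B=-L,$$
where the *depolarization tensor* $L$ is constant. It is diagonal in the principal axes. If the semi-axes are proportional to $e^{-t_i/2}$, then
$$L_i=\partial_{t_i}G(t),\qquad G(t)=\frac1{4\pi}\int_{\mathbb S^2}\log\Big(\sum_je^{t_j}\xi_j^2\Big)d\xi .$$
Consequently,
$$A*\mathbb 1_B=-L+O\big((\operatorname{diam}B)^2\big)\quad\text{in }B.\tag{2.3}$$

**Lemma 2.2.** *Every real symmetric $L>0$ with trace one is the depolarization tensor of an ellipsoid. Its aspect ratios are bounded in terms of the least eigenvalue of $L$.*

*Proof.* The function $G(t)-\sum L_it_i$ vanishes at $t=0$. It is unchanged when a constant is added to all the $t_i$. When $\max t_i=0$, it is at least $-C+(\min L_i)\max|t_i|$. It therefore has a minimizer with $\max|t_i|\le C/\min L_i$, and there $\partial_{t_i}G=L_i$. ∎

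### 2.3 The Case of Free Networks: Construction of the Clusters

**Proposition 2.1.** *The state of every free network is attainable.*

*Proof.* Let $(p_j)$ solve (2.2), and put
$$F_j=E^{in}(z_j)+\sum_{l\ne j}A(z_j-z_l)p_l+i\sum_lR(z_j-z_l)p_l .$$
Then (2.2) reads
$$\Pi_jF_j=(H_{jj}-i/m_j)\,p_j.\tag{2.4}$$

We fix a small $\rho>0$ and let $\delta\to0$. In this proof, $\lesssim$, $O(\cdot)$ and $o(1)$ may depend on the network and on $\rho$. Constants written $C$ do not depend on $\rho$. Put $\ell=\log(1/\delta)$.

**Step 1: positions.** Let $K_j\subset\Omega$ be disjoint cubes of side $\rho$ centered at the nodes. Set
$$N_j=\big\lfloor(m_j\tau/\delta^3)^{1/3}\big\rfloor^3,\qquad d_j=\rho N_j^{-1/3},\qquad v_j=N_j\delta^3 .$$
Then $v_j/\tau\to m_j$, $d_j\sim\delta^{1-h/3}$ and $\delta/d_j\sim\tau^{1/3}$.

Divide $K_j$ into $N_j$ equal cubes, with centers $x_a$. At each $x_a$ we place a *main* ellipsoid $D_a$ of volume $\delta^3$. With sums over the other centers in the same $K_j$, we have
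$$\frac1{N_j}\sum_{a'\ne a}|x_a-x_{a'}|^{-3}\lesssim\ell,\qquad\frac\delta{N_j}\sum_{a'\ne a}|x_a-x_{a'}|^{-4}\lesssim\tau^{1/3}.\tag{2.5}$$
In particular, the real symmetric matrix
$$W_a=\frac1{N_j}\sum_{a'\ne a}A(x_a-x_{a'})$$
is $O(\ell)$.

**Step 2: shapes.** Fix a unit vector $e$. Put $\sigma_a=0$ if $\dim V_j<3$, and
$$\sigma_a=3\tau b/v_j-\operatorname{tr}(H_{jj}+W_a)\quad\text{if }\dim V_j=3 .$$
By (1.4), $\operatorname{tr}W_a$ lies between two positive constant multiples of $1/\rho$. In the second case we therefore have $1\le-\sigma_a\lesssim1$, once $\rho$ is small.

Let $U_a=W_a+\sigma_aee^T$. We choose the depolarization tensor $L_a$ of $D_a$ to commute with $\Pi_j$, and to equal
$$(\lambda-\tau b)\Pi_j+v_j\,\Pi_j(H_{jj}+U_a)\Pi_j\quad\text{on }V_j .\tag{2.6}$$
This block is $\lambda\Pi_j+O(\tau\ell)$. The condition $\operatorname{tr}L_a=1$ is met as follows.

- If $\dim V_j=3$, then $\lambda=1/3$, and the condition holds by the choice of $\sigma_a$.
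- If $\dim V_j=2$, it determines the remaining eigenvalue. This eigenvalue tends to $1-2\lambda$, which is positive and different from $\lambda$.
- If $\dim V_j=1$, we choose two remaining eigenvalues tending to fixed numbers $\lambda',\lambda''>0$. These are both different from $\lambda$, and $\lambda'+\lambda''=1-\lambda$.

Lemma 2.2 provides the ellipsoids. Moreover, $\eta^{-1}+L_a$ has a uniformly bounded inverse on $V_j^\perp$.

On $D_a$ we take the constant trial polarization
$$\tilde P_a=p_j/v_j+\pi_a,\qquad\pi_a=(\eta^{-1}+L_a)^{-1}(I-\Pi_j)(U_ap_j+F_j)=O(\ell).$$
Equations (1.3), (2.4) and (2.6) give
$$(\eta^{-1}+L_a)\tilde P_a=U_ap_j+F_j+o(1).\tag{2.7}$$

**Step 3: satellites.** When $\dim V_j=3$, the field $\sigma_aee^Tp_j$ in (2.7) must be supplied by an additional particle. We place an ellipsoid $D_a'$ of volume $\ell^{-3}\delta^3$ at $x_a+\ell^{-1}d_je$. Put $\varrho=2\pi\rho^3$. We choose its tensor $L_a'$ with trace one and
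$$L_a'e=\Big(\lambda+\frac{v_j\ell^3}{\varrho^2\sigma_a}\Big)e,$$
the two other eigenvalues tending to $\lambda'$ and $\lambda''$. Its trial polarization is
$$\tilde P_a'=\frac{\varrho\sigma_a}{v_j}ee^Tp_j+\pi_a',\qquad \pi_a'=-\frac{\ell^3}{2\varrho}(\eta^{-1}+L_a')^{-1}(I-ee^T)p_j=O(\ell^3).$$
Substituting, we find
$$(\eta^{-1}+L_a')\tilde P_a'=\frac{\ell^3}{2\varrho}(3ee^T-I)p_j+O(1).\tag{2.8}$$
For $x\in D_a$ and $y\in D_a'$, (1.4) gives
$$\frac1{N_j}A(x-y)=\frac{\ell^3}{2\varrho}(3ee^T-I)+O(\ell^4\tau^{1/3}+\ell d_j^2).\tag{2.9}$$
The union $D$ of all these ellipsoids is regular for small $\delta$.

**Step 4: the residual.** For $x\in D_a\subset K_j$, the field $E^{in}+\Upsilon*\tilde P$ consists of the following contributions.

- Through $A$, the particle $D_a$ itself gives $-L_a\tilde P_a+O(\delta^2/\tau)$, by (2.3). The error is $o(1)$ because $h<2$.
- Through $A$, the terms $p_j/v_j$ of the other main particles in $K_j$ give $W_ap_j+O(\tau^{1/3})$, by (1.4) and (2.5).
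- Through $A$, the first term of $\tilde P_a'$ gives $\sigma_aee^Tp_j+o(1)$, by (2.9). The first terms of the other satellites in $K_j$ give $O(\ell^{-2})$, by (2.5).
- Each term $\pi$ or $\pi'$ of another particle has total dipole $O(\delta^3\ell)$. By (2.5) and (2.9), these terms together give $O(\tau\ell^4)$.
- The incident field, the other cubes through $A$, and all cubes through $R$ give $F_j$, with an error at most $C\rho+o(1)$.

By (2.7), the residual on the main particles is at most $C\rho+o(1)$.

On a satellite $D_a'$, the particle $D_a$ produces the field $\frac{\ell^3}{2\varrho}(3ee^T-I)p_j+o(1)$. The satellite itself produces $-L_a'\tilde P_a'+o(1)$, and everything else is $O(\ell)$. By (2.8), the residual there is $O(\ell)$. The satellites have total $\mu_D$-measure $O(\ell^{-3})$. Hence the whole residual has norm at most $C\rho+o(1)$ in $L^2(\mu_D)$.

The trial state of $K_j$ has total weights tending to $(m_j,p_j,p_j^*p_j/m_j)$. The satellites and the terms $\pi_a$ contribute only $o(1)$ to it. By Lemma 2.1, the distance from $Z_D$ to the state of the network is at most $C\rho+o(1)$. Since $\rho$ is arbitrary, the proof is complete. ∎

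### 2.4 The Case of General Networks: Construction of the Wires

**Lemma 2.3.** *Consider a network $\mathcal N$, two distinct nodes $z_j,z_l$, unit vectors $e\in V_j$ and $e'\in V_l$, and $\kappa>0$. The state of $\mathcal N$ is the limit of the states of networks $\mathcal N_N$ obtained as follows:*

- *one-dimensional nodes are added, all of whose off-diagonal blocks are those of a free network;*
- *the diagonal blocks $H_{jj}$ and $H_{ll}$ are modified;*
- *$H_{jl}$ is replaced by $H_{jl}+\kappa ee'^T$, and $H_{lj}$ by the transpose of this matrix.*

*Proof.* **Step 1: the chain.** Since $\Omega$ is connected, there is a smooth embedded arc in $\Omega$ from $z_j$ to $z_l$ that avoids the other nodes. We take it straight near its ends, with initial tangent $e$ and final tangent $e'$.

Divide the arc into $N$ pieces of equal length. Denote the division points by $y_0=z_j,y_1,\dots,y_N=z_l$, and the unit tangents there by $t_a$. Set $g_{aa}=g_{0N}=g_{N0}=0$. For all other pairs, set
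$$g_{ab}=t_a\cdot A(y_a-y_b)t_b+C_0 .$$
By (1.4), $t_a\cdot A(y_a-y_b)t_b\ge(4\pi|y_a-y_b|^3)^{-1}$ when the two points are close along the arc. Otherwise this quantity is bounded. We can thus fix $C_0$ and $c_1>0$, independent of $N$, such that for these pairs
$$g_{ab}\ge c_1\,(N/|a-b|)^3 .\tag{2.10}$$

Since the ends are straight and $x$ is an eigenvector of $A(x)$, we also have, uniformly for $0<a<N$,
$$A(y_a-z_j)t_a=g_{0a}e+O(1),\qquad A(y_a-z_l)t_a=g_{Na}e'+O(1).\tag{2.11}$$

**Step 2: its conductance.** For $\theta\ge0$, let $\phi_0=\phi_N=1$ and $\phi_a=\theta$ for $0<a<N$. Define
$$\mathcal C(\theta)=\min\Big\{\sum_{a<b}g_{ab}\phi_a\phi_b(\psi_a-\psi_b)^2:\ \psi_0=0,\ \psi_N=1\Big\}.$$
By truncation, the minimum may be taken over $0\le\psi_a\le1$. Hence $\mathcal C$ is continuous, and $\mathcal C(0)=0$. We claim that, for large $N$,
$$\mathcal C(\theta_N)>\kappa,\qquad\text{where }\theta_N=N^{-1}(\log N)^{-1/4}.\tag{2.12}$$

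Suppose instead that some $\psi$ has energy at most $\kappa$. For $1\le a\le\sqrt N$, the edges $(0,a)$ and $(N-a,N)$ and (2.10) give
$$\psi_a^2+(1-\psi_{N-a})^2\le\frac{\kappa}{c_1\theta_NN^{3/2}}\le\frac1{16}.$$

Now fix $1\le a\le s\le\sqrt N$, and follow the progression $a,a+s,a+2s,\dots$ to its last term below $N$. It has at most $N/s$ steps, and $\psi$ increases by at least $1/2$ along it. The squared increments therefore add up to at least $s/(4N)$.

Different pairs $(a,s)$ use different edges. The energy is thus at least
$$\sum_{s\le\sqrt N}s\cdot c_1\theta_N^2\Big(\frac Ns\Big)^3\frac{s}{4N}=\frac{c_1\theta_N^2N^2}{4}\sum_{s\le\sqrt N}\frac1s\ \ge\ \frac{c_1}8(\log N)^{1/2}.$$
This is a contradiction for large $N$, and (2.12) follows.

We may now choose $\theta\in(0,\theta_N)$ with $\mathcal C(\theta)=\kappa$. The point of (2.12) is that
$$N\theta\to0 .$$
Let $\psi$ be the corresponding minimizer, with values in $[0,1]$. Its Euler equations and a summation by parts give
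$$\sum_bg_{ab}\phi_b(\psi_b-\psi_a)=\begin{cases}\kappa,&a=0,\\0,&0<a<N,\\-\kappa,&a=N.\end{cases}\tag{2.13}$$

**Step 3: the new network.** Put $\beta_a=\sum_bg_{ab}\phi_b$. We add the nodes $y_a$, $0<a<N$, each with mass $\theta$, subspace $\mathbb Rt_a$ and diagonal block $(\beta_a/\theta)t_at_a^T$. We add $(\beta_0-\kappa)ee^T$ to $H_{jj}$ and $(\beta_N-\kappa)e'e'^T$ to $H_{ll}$. The off-diagonal blocks are as in the statement.

As trial dipoles, we keep the solution of $\mathcal N$ at the old nodes. At $y_a$ we take $\theta t_a\xi_a$, where the row vectors $\xi_a$ are
$$\xi_0=e^Tp_j,\qquad\xi_N=e'^Tp_l,\qquad\xi_a=(1-\psi_a)\xi_0+\psi_a\xi_N .$$
They are bounded uniformly in $N$. By (2.13),
$$\sum_bg_{ab}\phi_b\xi_b=\begin{cases}\beta_0\xi_0+\kappa(\xi_N-\xi_0),&a=0,\\\beta_a\xi_a,&0<a<N,\\\beta_N\xi_N+\kappa(\xi_0-\xi_N),&a=N.\end{cases}\tag{2.14}$$

We check the residual at each kind of node.

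- At a new node $y_a$, the diagonal block contributes $\beta_at_a\xi_a$. By (2.11), the chain and its two ends contribute $-t_a\sum_bg_{ab}\phi_b\xi_b+O(1)$. The leading terms cancel by (2.14). The other terms of (2.2) are bounded, including the loss term $-it_a\xi_a$. The residual is $O(1)$.
- At $z_j$, the modified blocks add $e\big((\beta_0-\kappa)\xi_0+\kappa\xi_N\big)$. By (2.11), the chain adds $-e\sum_bg_{0b}\phi_b\xi_b+O(N\theta)$. By (2.14), the residual is $O(N\theta)$. The same holds at $z_l$.
- The other old nodes lie at a positive distance from the arc, so the residual there is $O(N\theta)$.

The squared norm of the residual in $L^2(\mu)$ is therefore $O(N\theta)$. The total mass, polarization and heat of the new nodes in the trial state are also $O(N\theta)$. Lemma 2.1 concludes the proof. ∎

**Proposition 2.2.** *The state of every network is attainable.*

*Proof.* By the singular value decomposition, for each $j<l$ we can write
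$$H_{jl}=-\Pi_jA(z_j-z_l)\Pi_l-\sum\kappa\,ee'^T,$$
where the sum is finite, $\kappa>0$, and $e\in V_j$, $e'\in V_l$ are unit vectors. We use induction on the total number of terms in these sums.

If there are none, Proposition 2.1 applies. Otherwise, Lemma 2.3 shows that the state is a limit of states of networks with one term fewer. These are attainable by the induction hypothesis, and so is their limit. ∎

### 2.5 End of the Proof of Theorem 1.1: The Discretization

Let $(\mu,P,Q)$ be admissible and let $0<\epsilon<1$. We first choose nodes and trial dipoles, and then find an operator $H$ for which they nearly solve (2.2).

Partition $\overline\Omega$ into $J$ Borel sets $\Omega_\alpha$ of diameter at most $\epsilon$. Put
$$\mu_\alpha=\mu(\Omega_\alpha)+\epsilon/J,\qquad P_\alpha=P(\Omega_\alpha).$$
By (A1), there are row vectors $\zeta_{\alpha s}$ such that
$$Q(\Omega_\alpha)=\frac{P_\alpha^*P_\alpha}{\mu_\alpha}+\sum_{s=1}^n\zeta_{\alpha s}^*\zeta_{\alpha s}.$$
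We use three kinds of nodes, all at distinct points of $\Omega$. Nodes associated with $\alpha$ are placed within distance $\epsilon$ of $\Omega_\alpha$. Fix a unit vector $e$ and a small $\nu>0$.

1. For part 2, take one node of mass $\mu_\alpha$ with dipole $P_\alpha$. Its subspace is $\mathbb R^3$ if $\lambda=1/3$. Otherwise $n=1$, and we take a plane containing $\operatorname{Re}P_\alpha$ and $\operatorname{Im}P_\alpha$.

   For part 3 with $\lambda\ne1/3$, take instead three nodes of mass $\mu_\alpha/2$. Their subspaces are the coordinate planes, with projections $\Pi^{(s)}$, and their dipoles are $\frac12\Pi^{(s)}P_\alpha$. As $\sum_s\Pi^{(s)}=2I$, their total weights are $(\frac32\mu_\alpha,P_\alpha,P_\alpha^*P_\alpha/\mu_\alpha)$.

   For $\lambda=1/3$, part 3 follows from part 2, since increasing $\mu$ preserves admissibility.

2. For each $\alpha$ and $s$, take a node with subspace $\mathbb Re$, mass $\nu$ and dipole $\sqrt\nu\,e\,\zeta_{\alpha s}$. Its heat is $\zeta_{\alpha s}^*\zeta_{\alpha s}$.

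3. Take $2n$ further nodes with subspace $\mathbb Re$ and mass $\nu$. Their dipoles are $\sqrt{\nu\epsilon}\,e\,u_s$ and $i\sqrt{\nu\epsilon}\,e\,u_s$, where $u_1,\dots,u_n$ are the standard row vectors. Their total heat is $2\epsilon I_n$.

For small $\nu$, the trial state has bounded masses and lies within distance $O(\epsilon)$ of the target. Since $E^{in}$ and $R$ are smooth, it satisfies (A2) and (A3) up to $O(\epsilon)$.

Equation (2.2) asks that $Hp=w$, where
$$w_j=\Pi_jE^{in}(z_j)+\frac i{m_j}p_j+i\sum_l\Pi_jR(z_j-z_l)p_l .$$
The approximate forms of (A2) and (A3) say precisely that
$$p^*w-w^*p=O(\epsilon),\qquad p^Tw-w^Tp=O(\epsilon).\tag{2.15}$$

Let $\mathsf m$ be multiplication by $m_j$ on $V_j$. Form the real matrices with $2n$ columns
$$X=\mathsf m^{-1/2}[\operatorname{Re}p,\operatorname{Im}p],\qquad Y=\mathsf m^{1/2}[\operatorname{Re}w,\operatorname{Im}w].$$
By (2.15), the antisymmetric part $B$ of $X^TY$ is $O(\epsilon)$. The nodes of the third kind give $X^TX\ge\epsilon I$. Thus $X^+=(X^TX)^{-1}X^T$ has operator norm at most $\epsilon^{-1/2}$.

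Set $Y'=Y-(X^+)^TB$, so that $X^TY'$ is symmetric. Then
$$K=Y'X^++(Y'X^+)^T-(X^+)^TX^TY'X^+$$
is real and symmetric, and $KX=Y'$.

For the network with $H=\mathsf m^{-1/2}K\mathsf m^{-1/2}$, the residual of $p$ in $L^2(\mu)$ has norm
$$|Y'-Y|=O(\sqrt\epsilon).$$
By Lemma 2.1, the state of this network lies within $O(\sqrt\epsilon)$ of the target. It is attainable by Proposition 2.2. Letting $\epsilon\to0$ proves parts 2 and 3. ∎

## 3 Proof of Theorem 1.2

### 3.1 The Convex Problem and its Dual

Let $n=1$. The functional $\Psi(P)=\operatorname{Im}\mathcal T(P)-\mathcal S(P)$ is concave, and (A2) reads $\Psi(P)=|q|$.

Suppose that $(\mu,P,q)$ satisfies (A1) and only $\Psi(P)\ge|q|$. Then $(\mu,tP,q)$ is admissible for some $t\in[0,1]$, by the intermediate value theorem. By Theorem 1.1, the attainable pairs $(\mu,q)$ are therefore the projection of the convex set
$$\{(\mu,P,q):\ \text{(A1) holds and }\Psi(P)\ge|q|\}.$$
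In particular they form a convex set.

Condition (A1) is equivalent to $P=p\,q$ for some $p\in L^2(q;\mathbb C^3)$ with $|p|^2q\le\mu$. The infimum of $\mu(\overline\Omega)$ over attainable pairs with a given $q$ is thus
$$M(q)=\inf\{\|p\|^2:\ \Psi(pq)\ge|q|\},\qquad\Psi(pq)=\operatorname{Im}\langle E^{in},p\rangle-\langle p,R_qp\rangle,$$
with norms and inner products in $L^2(q)$. The function $M$ is convex. We show that $M=\mathscr M$ and that the infimum is attained when it is finite. We may assume $q\ne0$.

For $s\ge0$, the Lagrangian $\|p\|^2+s(|q|-\Psi(pq))$ is minimized at
$$p_s=\frac{is}2(I+sR_q)^{-1}E^{in}.$$
Its minimum is the expression in braces in (1.5). This gives $\mathscr M(q)\le M(q)$, and also
$$\|p_s\|^2+s\big(|q|-\Psi(p_sq)\big)\le\mathscr M(q)\quad\text{for all }s\geq0.\tag{3.1}$$

Assume $\mathscr M(q)<\infty$. If $\Psi(p_sq)=|q|$ for some $s$, then (3.1) shows that $p_s$ is a minimizer and that $M(q)=\mathscr M(q)$.

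Otherwise $\Psi(p_sq)<|q|$ for all $s$, by continuity from $s=0$. Then (3.1) gives $\|p_s\|^2\le\mathscr M(q)$, and $\Psi(p_sq)\to|q|$ as $s\to\infty$. Since $R_q$ is compact, any weak limit point $p$ satisfies $\Psi(pq)=|q|$ and $\|p\|^2\le\mathscr M(q)$. The same conclusion follows.

Parts 1 and 2 are now consequences of Theorem 1.1.

### 3.2 End of the Proof of Theorem 1.2: The Asymptotics for Large Amounts of Metal

Define $\mathscr H(\Lambda)=\sup\{|q|:\mathscr M(q)\le\Lambda\}$. This function is finite by Section 2.1. It is concave because $\mathscr M$ is convex, and hence continuous for $\Lambda>0$.

By part 2, every cluster with $|D|\le\Lambda\tau$ has $|q_D|\le\mathscr H(\Lambda)$. Also by part 2, such clusters asymptotically achieve any value below $\mathscr H(\Lambda')$ with $\Lambda'<\Lambda$. This identifies the limit in part 3.

Write $E^{in}=e_0e^{ik\theta_0\cdot x}$, with $|e_0|=1$ and $e_0\cdot\theta_0=0$. In terms of $g=\mathcal FP$,
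$$\Psi(P)=4\pi k^{-3/2}\operatorname{Im}\big(e_0^*g(\theta_0)\big)-\|g\|_{L^2(\mathbb S^2)}^2 .\tag{3.2}$$

Let $\mathcal Y_L$ be the space of tangential vector spherical harmonics of degree at most $L$. It has dimension $2L(L+2)$, and it is invariant under rotations and complex conjugation. Its reproducing kernel on the diagonal is therefore $\omega_L^2$ times the identity of the tangent plane, where
$$\omega_L^2=\frac{L(L+2)}{4\pi}.$$
Consequently, the maximum of the right-hand side of (3.2) over $\mathcal Y_L$ is
$$H_L=\pi k^{-3}L(L+2).$$
We use two standard facts. The tangential part of a polynomial field of degree at most $L-1$ belongs to $\mathcal Y_L$. The Cartesian components of a field in $\mathcal Y_L$ are sums of scalar harmonics of degree at most $L+1$.

**Upper bound.** Let $(\mu,P,q)$ be admissible with $\mu(\overline\Omega)\le\Lambda$, so that $\|P\|\le(\Lambda|q|)^{1/2}$. Expanding the exponential in $\mathcal FP$, we get $g=g_L+g'$ with $g_L\in\mathcal Y_L$ and
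$$\sup|g'|\le(\Lambda|q|)^{1/2}\,C^{L}/L!\,.$$
Here $C$ depends only on $k$ and $\Omega$. By Stirling's formula, we can choose
$$L=(1+o(1))\frac{\log\Lambda}{2\log\log\Lambda}$$
so that $\sup|g'|\le|q|^{1/2}/L$. Then
$$|g(\theta_0)|\le\omega_L\|g_L\|+\sup|g'|\le\omega_L\|g\|+C|q|^{1/2}.$$
Equation (3.2) now gives $|q|\le H_L+C|q|^{1/2}$, and hence $|q|\le(1+o(1))H_L$.

**Lower bound.** After a translation, $\Omega$ contains a closed ball of radius $r_0\le1/k$ centered at the origin. Let $g\in\mathcal Y_L$ maximize (3.2), so that $\|g\|^2=H_L$. Expand it componentwise in scalar harmonics, $g=\sum_{l\le L+1}g^{(l)}$.

Let $P$ be the measure on the sphere $|y|=r_0$ given by
$$dP=k^{-3/2}\sum_{l\le L+1}\frac{i^l}{j_l(kr_0)}\,g^{(l)}(\hat y)\,d\hat y ,$$
where $j_l$ is the spherical Bessel function. The Funk–Hecke formula gives $\mathcal FP=g$. Since $j_l(t)\ge t^l/(2\,(2l+1)!!)$ for $0<t\le1$, we have
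$$\|P\|\le e^{(1+o(1))L\log L}.$$

Denoting by $|P|$ the variation measure, put
$$q=\frac{H_L}{\|P\|}|P|,\qquad\mu=\frac{\|P\|}{H_L}|P| .$$
The triple $(\mu,P,q)$ is admissible. It has $|q|=H_L$ and $\mu(\overline\Omega)\le e^{(2+o(1))L\log L}$. We can therefore reach $L=(1+o(1))\log\Lambda/(2\log\log\Lambda)$ with $\mu(\overline\Omega)\le\Lambda$. This matches the upper bound. ∎

## 4 Proof of Theorem 1.3

### 4.1 The Limit of the Parabolic Problem

The sources $F_\delta$ in (1.2) are bounded in $L^1$ and converge to $F$. As usual for $L^1$ data, $u_\delta$ is the limit of the energy solutions with bounded approximating data. Testing with truncations gives
$$\sup_t\|u_\delta(t)\|_{L^1}+\sup_{N\ge0}\iint_{\{N\le|u_\delta|<N+1\}}|\nabla u_\delta|^2\le C .$$
The constant does not depend on an upper bound for $\gamma$. By the interpolation argument of Boccardo and Gallouët [19], these two bounds imply that
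$$u_\delta\text{ is bounded in }L^s(0,T;W^{1,s}(K))\quad\text{for }1\le s<5/4\text{ and every ball }K.\tag{4.1}$$

Let $\varphi\in C_c^\infty(\mathbb R^3\times[0,T))$. If $\gamma_p$ is bounded, put $\varphi_\delta=\varphi$. For regular clusters, put
$$\varphi_\delta=\varphi+\sum_a\chi_a(x)\big(\varphi(x_a,t)-\varphi(x,t)\big).$$
Here $\chi_a=1$ on $B(x_a,r_a)$, $\chi_a$ is supported in $B(x_a,2r_a)$, and $|\nabla\chi_a|\le C/r_a$. In the second case $\nabla\varphi_\delta=0$ in $D_\delta$.

In both cases, $\varphi_\delta\to\varphi$ and $\partial_t\varphi_\delta\to\partial_t\varphi$ uniformly. The fields $\gamma\nabla\varphi_\delta$ are uniformly bounded. They equal $\gamma_m\nabla\varphi$ outside a set of spatial measure $O(|D_\delta|)$.

Testing (1.2) with $\varphi_\delta$, and using (4.1) with some $s>1$, we obtain
$$\iint\big(-c_mu_\delta\,\partial_t\varphi+\gamma_m\nabla u_\delta\cdot\nabla\varphi\big)=\int\varphi\,dF+o(1).$$
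Every weak limit therefore solves the constant-coefficient equation in $L^\infty(0,T;L^1)$. It must equal $u_F$.

For strong convergence, take $\varphi$ independent of $t$. The functions $t\mapsto\int c\,u_\delta\varphi_\delta\,dx$ are bounded in $W^{1,1}(0,T)$. They differ from $c_m\int u_\delta\varphi\,dx$ by $o(1)$ in $L^1(0,T)$. Combined with the spatial bound (4.1), this gives compactness in $L^1(K\times(0,T))$.

Outside $\overline\Omega$, the functions $u_\delta$, extended by zero for $t<0$, solve the homogeneous heat equation. Interior estimates give locally uniform convergence there. This proves part 1.

### 4.2 Solvability of the Phaseless Problem for Plane Waves

By Theorem 1.1(3), part 2 follows once we find $\mu$ and $P$ such that $(\mu,P,Q)$ is admissible.

**Reduction to real incident fields.** The span of the given plane waves and their complex conjugates has a basis of real fields. Arrange this basis as a matrix $\hat E$, so that $E^{in}=\hat EU$ with $U$ injective. Put $U^+=(U^*U)^{-1}U^*$ and
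$$\hat Q=(U^+)^*QU^++(I-UU^+)\mathbb 1_B\,dx .$$
Then $U^*\hat QU=Q$, and $\hat Q\ge c_2I\mathbb 1_B\,dx$ for some $c_2>0$. If $(\mu,\hat P,\hat Q)$ is admissible for $\hat E$, then $(\mu,\hat PU,Q)$ is admissible for $E^{in}$.

Let $Q_0=\hat Q(\overline\Omega)$, and let $\overline{Q_0}$ be its entrywise conjugate, which is also nonnegative. It suffices to find $\hat P\in L^2(B)$ with
$$\int\hat E^T\hat P\,dx=i\,(Q_0+\overline{Q_0}+I),\qquad\mathcal S(\hat P)=\overline{Q_0}+I.\tag{4.2}$$
Indeed, $Q_0+\overline{Q_0}+I$ is real and symmetric, so (4.2) gives (A2) and (A3). Condition (A1) then holds with $\mu=c_2^{-1}|\hat P|^2dx$.

**Solution of (4.2).** Consider the map
$$f\mapsto\Big(\int\hat E^Tf\,dx,\ \mathcal Ff\Big),\qquad f\in L^2(B;\mathbb C^3).$$
Its second component takes values in the tangential $L^2$ fields on $\mathbb S^2$. We claim that its range is dense.

If $(v,g)$ is orthogonal to the range, then $\hat Ev+\mathcal F^*g=0$ in $B$. By analyticity this holds in all of $\mathbb R^3$. The Fourier transform of $\hat Ev$ is an atomic measure on $k\mathbb S^2$, whereas that of $\mathcal F^*g$ has no atoms. Both terms vanish, so $v=0$ and $g=0$.

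By this density and a finite-dimensional correction, there is $P_0$ that satisfies the first equation in (4.2) and has $\mathcal S(P_0)<I$.

Now consider the fields $f$ with $\int\hat E^Tf\,dx=0$ whose far field is orthogonal to the columns of $\mathcal FP_0$. They form a subspace of finite codimension. As $\mathcal F$ has infinite rank, the image of this subspace under $\mathcal F$ is infinite dimensional. We can therefore choose $P_1$, with columns in this subspace, such that
$$\mathcal S(P_1)=\overline{Q_0}+I-\mathcal S(P_0)>0 .$$
Then $\hat P=P_0+P_1$ solves (4.2). This proves part 2.

### 4.3 End of the Proof of Theorem 1.3: The Control Problem

The heat potential of a unit point source depends continuously, in $L^1(\mathbb R^3\times(0,T))$, on the position and time of the source. Hence $F\mapsto u_F$ maps weak-$*$ convergent sequences to $L^1$-convergent ones.

Consider the sources
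$$F'=\sum_{j=1}^nf_j(t)\,q_j(x)\,dx\,dt,$$
where $f_j\ge0$ is continuous on $[0,T]$ and $q_j$ is continuous and positive on $\overline\Omega$, with $dx$ restricted to $\Omega$. Every nonnegative $F$ is a weak-$*$ limit of such sources. Choose $F'$ with $\|u_{F'}-u_F\|_{L^1}<\epsilon/2$.

Apply part 2 to the first $n$ plane waves and to
$$Q=\frac{2\pi}k\operatorname{diag}(q_1,\dots,q_n)\,\mathbb 1_\Omega\,dx ,$$
and take $a_j=\sqrt{f_j}$. By part 1, the resulting temperatures converge to $u_{F'}$ in $L^1(K\times(0,T))$. This proves part 3. ∎
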